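\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[mathscr]{eucal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\fe{\mathfrak e}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bG{\mathbf G}
\newcommand\cM{\mathscr M}
\newcommand\cO{\mathscr O}
\newcommand\cP{\mathscr P}
\newcommand\cV{\mathscr V}
\newcommand\Ga{\Gamma}
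\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vi{\varphi}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{step}{Step}

\begin{document}

\title{Uniqueness of Gelfand-Tsetlin subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all self-adjoint commutative subalgebras over which the enveloping algebra of a simple complex Lie algebra is a filtered Galois order of shift operators. Each of them is generated by the centers of a chain of Lie subalgebras with multiplicity free restrictions. Thus, apart from variants caused by isomorphisms in low rank, the two constructions of Gelfand and Tsetlin are the only ones. The same holds for the corresponding integrable systems.
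\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a simple complex Lie algebra and $U=U(\g)$. For the linear and the orthogonal series Gelfand and Tsetlin \cite{GT} found orthonormal bases of all finite dimensional simple modules. These bases diagonalize a commutative subalgebra $\Ga\subset U$, generated by the centers of a chain of enveloping algebras. The eigenvalues of $\Ga$ are polynomials in the entries of a tableau, and $\g$ acts by shifting the entries.

Futorny and Ovsienko \cite{FO} isolated these features in the notion of a Galois order, which makes no reference to Lie subalgebras, and asked how large the resulting class is. It is now known to contain many algebras which carry no evident chain of Lie algebras, for instance quantized Coulomb branches \cite{Ha,We,FHJS}.

For $U$ itself the question is: \emph{over which subalgebras is $U$ a Galois order of shift operators?} Kr\"amer \cite{Kr} classified the multiplicity free restrictions, and this settles the matter if $\Ga$ is assumed to come from Lie subalgebras. But $U$ has continuous families of large commutative subalgebras of a different origin \cite{Ry}. Moreover, Molev \cite{Mo} obtained formulae of Gelfand-Tsetlin type for $\fsp_{2n}$ without a multiplicity free chain (see \cite{Hr} for a related integrable system). To our knowledge no classification has been available, even for $\fsl_3$.

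Let $E$ be a finite dimensional complex vector space, $G\subset GL(E)$ a finite reflection group, and $\cM\subset E$ a $G$-stable subgroup generated by linearly independent vectors. Then $\cM$ acts on $L=\bC(E)$ by shifts. We write $L*\cM=\bigoplus_m Lz^m$, where $z^mf=f(\cdot+m)z^m$. Let $*$ be the antilinear anti-involution of $U$ given by a compact form of $\g$.

\begin{definition}\label{def-GT}
A subalgebra $\Ga\subset U$ is a \emph{Gelfand-Tsetlin subalgebra} if for some $E,G,\cM$ there is an embedding $U\subset L*\cM$ such that
\begin{enumerate}
\item $\Ga=U\cap L=\bC[E]^G$;
\item the map $L\otimes_\Ga U\to L*\cM$ is bijective;
\item the degree of each $f\in\Ga$ in the standard filtration of $U$ equals its degree as a polynomial on $E$.
\end{enumerate}
It is \emph{self-adjoint} if $\Ga^*=\Ga$.
\end{definition}

Conditions (1) and (2) hold whenever $U$ is a Galois order over $\bC[E]^G$ in $(L*\cM)^G$, for any monomial action of $G$. This follows from \cite[Corollary 5.3]{FO} and Galois descent. Self-adjointness is the condition that makes the eigenspaces of $\Ga$ orthogonal. The classical embeddings are described in \cite[Section 7]{FO} for $\gl_n$ and in \cite{Di} for $\so_n$.

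\begin{theorem}\label{main}
Let $\g$ be simple and let $\Ga\subset U(\g)$ be a self-adjoint Gelfand-Tsetlin subalgebra. Then there is a chain of $*$-stable reductive subalgebras
$$\g=\g_0\supset\g_1\supset\dots\supset\g_s,$$
with $\g_s$ abelian and every restriction from $\g_i$ to $\g_{i+1}$ multiplicity free, such that $\Ga$ is generated by the centers of the algebras $U(\g_i)$.
\end{theorem}

Kr\"amer's list now makes the classification explicit.

\begin{corollary}\label{main-cor}
Such subalgebras occur only for $\fsl_n$ and $\so_N$, and they form finitely many conjugacy classes under the compact group. Up to conjugacy the chain begins with $\fsl_n\supset\gl_{n-1}\supset\dots\supset\gl_4$ for $n\ge5$, and with $\so_N\supset\so_{N-1}\supset\dots\supset\so_8$ for $N\ge9$. All deviations from the two standard chains come from triality and the isomorphisms $\so_6\simeq\fsl_4$ and $\so_4\simeq\fsl_2\oplus\fsl_2$.
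\end{corollary}

We do not treat subalgebras which are not self-adjoint. Some hypothesis beyond (1) and (2) is needed, since an automorphism such as $\exp\ad e^2$, with $e$ a root vector, moves the classical subalgebra.

The main task is to produce the Lie subalgebra $\g_1$ out of $\Ga$. We pass to the integrable system $\gr\Ga$ and argue as follows.
\begin{itemize}
\item If the action variables have a common non-central zero in the compact form, then the system lives on a proper Lie subalgebra (Section \ref{sec-systems}).
\item The Picard group of the generic orbit forces the action variables to interlace with the eigenvalues (Sections \ref{sec-divisors} and \ref{sec-polytope}).
\item If there is no such zero, the interlacing is that of a \emph{larger} group. This trivializes a bundle such as the tangent bundle of $S^N$. The parallelizable spheres $S^3$ and $S^7$ need separate arguments (Section \ref{sec-subalgebra}).
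\end{itemize}
The result for integrable systems is Theorem \ref{classical}.

Several tools have well known origins. The torus actions generalize those of Guillemin and Sternberg \cite{GS} and their complex versions \cite{KW,CE}. The local equation in Lemma \ref{local} is that of generalized Weyl algebras and Coulomb branches \cite{BFN}. The weight lattice, viewed as the Picard group of the generic orbit, was used as a rationality obstruction in \cite{CKPR}.

\section{Preliminaries}

\subsection{Notation}
From now on $\g$ is reductive, with Cartan subalgebra $\h$ and Weyl group $W$. We denote by $Q\subset P$ the root and weight lattices of $[\g,\g]$, and by $\bG$ its simply connected group. Put $\g_\bR=\{x\in\g\mid x^*=x\}$, and identify $\g$ with $\g^*$ by an invariant form which is positive on $\g_\bR$. For $\xi\in\g_\bR$ we write $\la=\la(\xi)$ for its dominant conjugate.

Let $S=S(\g)$, and let $Z_0$ be its Poisson center. Complex conjugation of functions on $\g_\bR$ reverses the Poisson bracket. The flow of a real function $f$ is that of $i\{f,\cdot\}$.

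\subsection{Known results}

\begin{theorem}[\cite{Kr,Kn1}; see also \cite{PY}]\label{kraemer}
Let $\g'\subset\g$ be a $*$-stable subalgebra containing the center. Then $S^{\g'}$ is Poisson commutative if and only if the restriction from $\g$ to $\g'$ is multiplicity free. If $[\g,\g]$ is simple and $\g'\neq\g$, this means that modulo the center the pair is isomorphic to $(\fsl_n,\gl_{n-1})$ or $(\so_N,\so_{N-1})$.
\end{theorem}

\begin{theorem}[Delzant's conjecture, \cite{Kn2}]\label{delzant}
Let $K$ be a compact connected Lie group. Two compact connected Hamiltonian $K$-manifolds of dimension $\dim K+\rk K$, with trivial principal isotropy group and the same momentum polytope, are isomorphic.
\end{theorem}

\begin{theorem}[\cite{Bo,BM}]\label{homotopy}
The map $\pi_{2n}(U(n))\to\pi_{2n}(U(n+1))$ is not injective for $n\ge2$. The map $\pi_{N-1}(SO(N))\to\pi_{N-1}(SO(N+1))$ is not injective for $N\neq1,3,7$.
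\end{theorem}

Indeed, the first map is $\bZ/n!\to0$. The kernel of the second contains the class of the tangent bundle of $S^N$.

\begin{theorem}[\cite{OT}]\label{killing}
Every Killing field of a left invariant Riemannian metric on a compact simple Lie group is the sum of a left invariant and a right invariant field.
\end{theorem}

Let $Y=\g_{\rm reg}\times_{\h/W}\h$. It is the complement of a subset of codimension at least two in the Grothendieck-Springer resolution. It is smooth over $\h$ with irreducible fibers, and $\bC[Y]=S\otimes_{Z_0}\bC[\h]$. Each weight $\chi$ defines an equivariant line bundle on $Y$. For dominant $\chi$, Broer \cite{Br} proved that on the cotangent bundle of the flag variety this bundle has no higher cohomology, and that its sections are generated over $S$ by those of degree zero. By Nakayama's lemma we get the following.

\begin{theorem}\label{broer}
For dominant $\chi$ the sections of this bundle over $Y$ are generated over $S\otimes\bC[\h]$ by its sections over the flag variety.
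\end{theorem}

\section{Gelfand-Tsetlin systems}\label{sec-systems}

\subsection{The classical limit}
Let $\ft$ be a vector space, $\cM\subset\ft$ a lattice of full rank, and $\ft_\bR=\bR\otimes\cM$. Let $G$ be a finite reflection group preserving $\cM$. Points of $\ft$ are denoted by $\mu$, and $\partial_m$ is the derivative along $m$. The reflection hyperplanes of $G$ are called \emph{walls}. We fix a $G$-invariant positive definite quadratic form $C=\langle\mu,\mu\rangle$ on $\ft_\bR$.

\begin{definition}
A \emph{Gelfand-Tsetlin system} on $\g$ is a graded Poisson commutative subalgebra $A=Z_0\otimes\bC[\ft]^G$ of $S$ with the following property. For $L_0=\Frac(Z_0\otimes\bC[\ft])$, the space $L_0\otimes_AS$ is a direct sum of subspaces of dimension at most one, indexed by $m\in\cM$, on which $\{\nu,\cdot\}=\langle\nu,m\rangle$ for all $\nu\in\ft^*$. The system is \emph{real} if $\g_\bR$ is mapped into $\ft_\bR/G$.
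\end{definition}

We call $m$ the \emph{charge} of such a subspace. For a real system we regard $\mu$ as a map from $\g_\bR$ to a closed chamber of $G$.

Let $F=\bC(\h)$. Consider the generic orbit $X=\Spec(\bar F\otimes_{Z_0}S)$, a symplectic variety over $\bar F$, and the morphism
$$\pi:X\longrightarrow B=\Spec\bar F[\ft]^G.$$

\begin{lemma}\label{torus}
After replacing $\cM$ by a sublattice of full rank, the generic fiber of $\pi$ becomes over $\bar F(\ft)$ the spectrum of the Laurent algebra $\bigoplus_{m\in\cM}\bar F(\ft)z^m$. The Liouville form is a constant multiple of $d\mu\wedge d\log z$, the product being taken over dual bases. The Poisson centralizer of $A$ in $\Frac S$ is $\Frac A$.
\end{lemma}

\begin{proof}
The generic fiber is smooth, and its idempotents have charge zero. Hence it is irreducible, and over $\bar F(\ft)$ it is a toric variety. Since $\pi$ is a submersion along it, the fields $\{\nu,\cdot\}$ for a basis of $\ft^*$ are independent at each of its points. So it is a torus and the charges span $\ft$. The other assertions follow from $\{\mu_i,\mu_j\}=0$ and $\{\mu_i,z_j\}=\delta_{ij}z_j$.
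\end{proof}

\begin{proposition}\label{limit}
Let $\g$ be simple and $\Ga$ a Gelfand-Tsetlin subalgebra. Then $A=\gr\Ga$ is a Gelfand-Tsetlin system, with $\ft$ the span of $\cM$. If $\Ga$ is self-adjoint, then $A$ is real.
\end{proposition}

\begin{proof}
Choose a $G$-stable complement $E'$ of $\ft$. Each reflection is trivial on one summand, so $\Ga=\bC[E']^G\otimes\bC[\ft]^G$. An element of $L*\cM$ commuting with $\Ga$ lies in $L$. Hence the center $Z$ of $U$ is $\Ga^{\cM}=\bC[E']^G$. By condition (3), $A=Z_0\otimes\bC[\ft]^G$.

Let $\hat\Ga=\bC[E]^G[\hbar]\subset\hat U$ be the Rees algebras, and let $\cO$ be the local ring of $\bC[E][\hbar]$ at $(\hbar)$. The $\cO$-module $I=\cO\otimes_{\hat\Ga}\hat U$ is torsion free, and $I/\hbar I=\bC(E)\otimes_AS$. By condition (2), $I[\hbar^{-1}]$ is a sum of lines indexed by $\cM$. For $f\in\bC[E]^G$ the operator $a\mapsto(af-fa)/\hbar$ preserves $I$. It acts on the $m$-th line by $(f(\cdot+\hbar m)-f)/\hbar$, which is $\partial_mf$ modulo $\hbar$.

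A suitable $f$ separates any finite set of $m$ modulo $\hbar$. So $I$ is a direct sum of torsion free modules of rank one. Their reductions have dimension at most one, and $\{f,\cdot\}$ acts on them by $-\partial_mf$. This proves the first claim.

Now let $\Ga^*=\Ga$, so that $A$ is stable under conjugation. Since $Z_0$ has no linear elements, $\bar C=\langle J\mu,\mu\rangle+c$, where $c\in Z_0$ and $J$ is a symmetric operator commuting with $G$. Let $\xi\in\g_\bR$ be generic. The flow of a real $f\in A$ translates the torus through $\xi$ with frequencies $\partial_mf$. It stays in a compact orbit, so these frequencies are real.

Applying this to $C+\bar C$ and $i(C-\bar C)$ gives $\bar\mu=J\mu$ on a Zariski dense set. Hence $J$ is invertible and $\bar C=\langle J\mu,J\mu\rangle$. Therefore $J^2=J$, so $J=1$ and $\mu$ is real.
\end{proof}

\subsection{Descent to a subalgebra}
\emph{From now on $A$ is a real system.} The form $C$ is positive semidefinite on $\g_\bR$. Its kernel is the linear space $\fe=\{\xi\in\g_\bR\mid\mu(\xi)=0\}$.

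\begin{lemma}\label{subalgebra}
The space $V=\bC\otimes\fe^\perp$ is a $*$-stable Lie subalgebra, and $\bC[\ft]^G\subset S(V)$. If $\fe$ is not central, then the sum of $V$ and the center is a proper subalgebra.
\end{lemma}

\begin{proof}
A homogeneous $f\in\bC[\ft]^G$ of degree $k$ is bounded on $\g_\bR$ by a multiple of $C^{k/2}$. So it vanishes to order $k$ along $\fe$, which means that $f\in S(V)$.

Let $x\in V$. Then $\prod_m(\{C,\cdot\}-\partial_mC)\,x=0$, where $m$ runs over the $G$-stable set of all charges of $\g$. The coefficients of this polynomial in $\{C,\cdot\}$ lie in $S(V)$. Grade $S$ by the degree in the variables orthogonal to $V$. The derivation $\{C,\cdot\}$ raises this degree by at most one. Let $\delta$ be its part of degree one. Taking top components, we find that $\delta$ is nilpotent on $V$.

Specialize the orthogonal variables at a point $\xi\in\fe$. Then $\delta$ becomes an operator on $V$, namely the product of the positive definite matrix of $C$ and the Hermitian matrix of $\langle\xi,[\cdot,\cdot]\rangle$. Such a product is diagonalizable, so it is zero. Thus $[V,V]\perp\fe$.

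Finally, if $V$ and the center span $\g$, then $V\supset[\g,\g]$ and $\fe$ is central.
\end{proof}

Suppose that $\bC[\ft]^G\subset S(\g')$ for a $*$-stable subalgebra $\g'$. Let $\ft'$ be the span of the charges of $\g'$, and let $\ft''$ be a real $G$-stable complement. Then $\bC[\ft]^G=\bC[\ft']^G\otimes\bC[\ft'']^G$.

\begin{lemma}\label{inherit}
The algebra $S^{\g'}$ is Poisson commutative, and $A'=Z_0(\g')\otimes\bC[\ft']^G$ is a real Gelfand-Tsetlin system on $\g'$.
\end{lemma}

\begin{proof}
The centralizer $\mathscr C$ of $\g'$ in $\Frac S$ commutes with $A$. So it consists of the elements of $\Frac A$ which are invariant under shifts by $\ft'$, that is, $\mathscr C=\Frac(Z_0\otimes\bC[\ft'']^G)$. This gives the first claim. It also shows that $\bC[\ft']^G$ is algebraically independent of $Z_0(\g')\subset\mathscr C$.

Being the constants of the derivations $\g'$, the field $\mathscr C$ is linearly disjoint from $\Frac S(\g')$ over $\Frac Z_0(\g')$. Hence $\Frac A\otimes_{A'}S(\g')$ embeds in $\Frac A\otimes_AS$. So each charge occurs in it at most once. Reality is inherited.
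\end{proof}

The next three sections prove the following statement.

\begin{theorem}\label{key}
Suppose that $[\g,\g]$ is simple or isomorphic to $\so_4$. If $[\g,\g]\simeq\so_7$, suppose also that $\g$ has no center. Then for every real system there is a proper $*$-stable subalgebra $\g'$, containing the center, with $\bC[\ft]^G\subset S(\g')$.
\end{theorem}

\section{Vertical divisors}\label{sec-divisors}

\emph{In Sections \ref{sec-divisors}--\ref{sec-subalgebra} we keep the assumptions of Theorem \ref{key}.} A divisor of $X$ is \emph{vertical} if no component of it dominates $B$.

\subsection{Local structure}

\begin{lemma}\label{dominated}
Every prime divisor of $B$ is dominated by a prime divisor of $X$.
\end{lemma}

\begin{proof}
Otherwise the fiber over its generic point is empty. Then some $a\in\bar F(B)$ with a pole along it is regular on $X$. Take a generic $x\in\g$, and let $x_mz^m$ be its term at a nonzero vertex $m$ of the convex hull of its charges. The term of charge $km$ in $(\ad x)^ka$ is $\pm(\partial_m^ka)(x_mz^m)^k$. The functions $(\ad x)^ka$ span a finite dimensional space, so $\partial_m^ka=0$ for large $k$. The vertices span $\ft$. Hence $a$ is a polynomial, a contradiction.
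\end{proof}

\begin{lemma}\label{local}
Let $H$ be a prime divisor of $\Spec\bar F[\ft]$ which is not a wall. Over the generic point of $H$ the variety $X\times_B\ft$ is of one of two kinds.
\begin{enumerate}
\item It is a split torus over the base.
\item It is the product of a split torus and $\{xy=u-c\}$. Here $H=\{u=c\}$ with $u\in\cM^\vee$ primitive and $c\in\bar F$, and $x,y$ have charges $\pm m$ with $\langle u,m\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $H$, with uniformizer $\varpi$, and let $R=\cO\otimes_{\bar F[B]}\bar F[X]$. Since $H$ is not a wall, $R$ is regular and its Poisson bracket is nondegenerate. The derivations $\{\nu,\cdot\}$ make $R$ a graded subring of the Laurent algebra. So each component of $\varpi=0$ has a valuation of the form
$$\textstyle\sum a_mz^m\longmapsto\min\,(e\ord_Ha_m+k(m)),\qquad e\ge1,\ k\in\cM^\vee.$$
The form $d\mu\wedge d\log z$ vanishes along this component to order $e-1$. Hence $e=1$.

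The elements $y^m=\varpi^{-k(m)}z^m$ are units along the component. The function $\{y^m,y^{m'}\}/y^{m+m'}$ has charge zero, so it lies in $\cO$. Let $k'$ belong to another component, and put $\delta=k-k'\ne0$. Comparing the two brackets we get
$$\delta(m)\,\partial_{m'}\varpi-\delta(m')\,\partial_m\varpi\equiv0\pmod\varpi.$$
Thus $H$ is a hyperplane $u=c$, and $\delta\in\bZ u$.

The normal ring $R$ is determined by these valuations. If there is only one, we are in case (1). Otherwise $R$ is a Laurent algebra over $\cO[x,y]/(xy-\varpi^b)$, where $bu$ is the largest of the differences $\delta$. Regularity forces $b=1$.
\end{proof}

In case (2) we call $H$ \emph{split}. By generic smoothness there are finitely many split hyperplanes. Let $D(u,c)\subset X$ be the image of the branch $x=0$. Then $D(-u,-c)$ is the image of the other branch, and $D(u,c)=D(u',c')$ if and only if $c=c'$ and $u'\in Gu$.

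\subsection{The action of the Weyl group}
Let $\cV$ be the $\bQ$-space of vertical divisors modulo pullbacks from $B$. The variety $X$ is the quotient of $\bG$ by a maximal torus. So its units are constant and $\Pic X=P$. The Galois group of $\bar F$ over $\Frac Z_0$ acts on $P$ through $W$. Let $\La\subset P$ be generated by the classes of vertical divisors.

\begin{lemma}\label{picard}
\begin{enumerate}
\item The Galois group acts on $\cV$ through $W$, and $\cV\simeq\cM^G_\bQ\oplus P_\bQ$ with trivial action on the first summand. Moreover $Q\subset\La$.
\item Every vertical prime divisor dominates a prime divisor of $B$. Over a prime divisor of $B$ there is either one of them, or a pair exchanged by complex conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_\eta$ be the generic fiber. A function has vertical divisor exactly when it is a unit on $X_\eta$. Modulo $\bar F(B)^\times$ these units form a subgroup of finite index in $\cM^G$. By Hilbert's Theorem 90, the group $P/\La=\Pic X_\eta$ embeds in the finite group $H^1(G,\cM)$. The Galois group acts trivially on $\cM$ and on $H^1(G,\cM)$. We obtain an exact sequence
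$$0\longrightarrow\cM^G_\bQ\longrightarrow\cV\longrightarrow P_\bQ\longrightarrow0.$$
It splits, because the action factors through a finite group. Since $W$ is trivial on $P/\La$, we have $Q\subset\La$.

Extend complex conjugation from $F$ to $\bar F$. It negates charges and weights, and its square is trivial on $\cV$. So it acts on $\cV$ by $-1$. Thus for every vertical prime divisor $D$ a multiple of $D+\bar D$ is a pullback. By Lemma \ref{dominated} the support of a pullback contains all components over some prime divisor of $B$, and at least one of these dominates it. This proves (2).
\end{proof}

Choosing one member of each pair gives a basis of $\cV$, on which $W$ acts by signed permutations. In particular the members of the pairs are defined over $F$. For such a divisor $D$ let $\sigma_D\in\bC[\bG]\otimes\bC[\h]$ be its equation, taken without factors from $\bC[\h]$. Here the point $(g,\la)$ lies over $\xi=g^{-1}\la g$. The function $\sigma_D$ is unique up to a scalar and has weight $[D]$.

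\begin{proposition}\label{types}
One of the following holds.
\begin{enumerate}
\item[(a)] $[\g,\g]=\fsl_n$ with $n\ge3$, or $[\g,\g]=\so_N$ with $N\ge4$ and $n=\lfloor N/2\rfloor$. There are $n$ pairs $D_j,\bar D_j$ over split hyperplanes, with $[D_j]=\ve_j$ the standard weights. The group $W$ permutes them as it permutes the $\pm\ve_j$, and it fixes the members of all other pairs.
\item[(b)] $[\g,\g]$ is a sum of one or two copies of $\fsl_2$. The reflection of each copy either exchanges two pairs (type I) or exchanges the members of one pair (type II). The dimension of $\ft^G$ is at least the number of copies of type I.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{picard}, a reflection of $W$ acts on $\cV$ as a reflection. So it is a sign change or a signed transposition, and it moves exactly one $W$-orbit of pairs. On an orbit of $n$ pairs, $W$ therefore induces a transitive reflection group of signed permutations. After a change of signs this group is $S_n$, $W(B_n)$ or $W(D_n)$. An orbit of type $S_n$ contributes a line to $\cV^W=\cM^G_\bQ$. If all these groups have rank at most one, we are in case (b).

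Otherwise only one orbit is moved, and it has rank at least two. Its pairs do not lie over walls, because $W$ fixes the walls. The classes $\ve_j=[D_j]$ generate $\La$, since all other classes are $W$-invariant. Each root is a rational multiple of some $\ve_i\pm\ve_j$ or $\ve_j$. The inclusions $Q\subset\La\subset P$ show that the multiple is $\pm1$ in the first case, and $\pm1$ or $\pm2$ in the second.

It remains to exclude $\fsp_{2n}$, with roots $2\ve_j$. Let $s$ be the reflection in $\ve_1$, with a representative $\dot s$ in the compact group, and put $\sigma=\sigma_{D_1}$. Since $sD_1=\bar D_1$, there is a constant $b$ with
$$\sigma(\dot sk,s\la)=b\,\overline{\sigma(k,\la)}$$
for $k$ in the compact group and $\la$ real. But $\dot s^2$ acts on the weight $\ve_1$ by $-1$. Applying the identity twice gives $|b|^2=-1$, which is absurd.
\end{proof}

\subsection{Eigenfunctions}
We regard $\bG\times\h_{\rm reg}$ as the symplectic cross-section of the cotangent bundle of $\bG$, with the central part of $\la$ as a parameter.

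\begin{lemma}\label{flat}
For each member $D$ of a pair there is $w_D\in\cM^G_\bQ$ such that $\{\nu,\sigma_D\}=\langle\nu,w_D\rangle\sigma_D$ for all $\nu\in\ft^*$. The map $D\mapsto w_D$ is the projection $\cV\to\cM^G_\bQ$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_D$ and $c_D=\{C,\sigma\}/\sigma$. The operator $\{C,\cdot\}$ equals $\sum_a(\partial C/\partial x_a)x_a$, where $x_a$ is a basis of $\g$. So it is regular on every equivariant line bundle over $Y$, and it is tangent to $D$. After multiplication by an element of $F$, which does not change $c_D$, the function $\sigma$ is a section over $Y$ whose divisor is the closure of $D$. Hence $c_D\in\bC[Y]$. It is homogeneous of degree one, so $c_D\in[\g,\g]\oplus\h^*$.

The group $W$ acts trivially on the quotient of this space by $(\ft^G)^*+\h^*$. The map $D\mapsto c_D$ from $\cV$ to this quotient is $W$-equivariant and vanishes on $\cM^G_\bQ$. As $P_\bQ$ has no coinvariants, it is zero. Thus $c_D\in(\ft^G)^*+\h^*$.

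Now $c_\nu=\{\nu,\sigma\}/\sigma$ lies in the Laurent algebra, and $\{C,c_\nu\}=\{\nu,c_D\}=0$. So $c_\nu$ has charge zero. For the Laurent polynomial $q=\{z^m,\sigma\}/(z^m\sigma)$ the Jacobi identity gives $\{\nu,q\}=-\partial_mc_\nu$. The left side has no term of charge zero, so $\partial_mc_\nu=0$.

Hence $c_\nu=\langle\nu,w_D\rangle$ for a $G$-invariant vector $w_D$ depending only on $\la$. Since $c_D=2\langle\mu,w_D\rangle$ lies in $(\ft^G)^*+\h^*$, this vector is constant. The map $D\mapsto w_D$ is linear, $W$-invariant and the identity on $\cM^G_\bQ$. So it is the projection.
\end{proof}

For $\so_N$ in case (a), and for copies of type II, we get $w_{D_j}=0$. For $\fsl_n$ in case (a), all $w_{D_j}$ equal one vector $w\neq0$. In that case we add a central variable $\tau$, the trace, so that $\fsl_n$ becomes $\gl_n$. We replace $\mu$ by $\mu\pm\tau w$, with the sign which makes it commute with the functions $\sigma_{D_j}$, extended to $GL_n$ with weights $\ve_j$. The result is again a real system. Theorem \ref{key} for it implies Theorem \ref{key} for the original one, by intersecting $\g'$ with $\g$.

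Let $K$ be $U(n)$ or $SO(N)$ in case (a). In case (b) let $K$ be the compact semisimple group with character lattice $\La$. Let $T_K$ be its maximal torus. Write $\g=\g_K\oplus\fz$, where $\g_K$ is the complexified Lie algebra of $K$ and $\fz$ is central. \emph{We fix generic real values of the coordinates on $\fz$, and from now on $\la$ refers to $\g_K$.} Let $\la_j$ be the coordinates dual to the classes $[D_j]$, in case (a) and for copies of type II.

\begin{lemma}\label{linear}
For every split hyperplane $u=c$, the function $c$ is affine in $\la$.

In case (a) the split hyperplanes which depend on $\la$ are $u=\la_j$, where $1\le j\le n$ and $u$ runs over one $G$-orbit $\Omega$. For $\so_N$ we have $\Omega=-\Omega$. For $\gl_n$ the forms $u$ may be shifted by a common constant.

In case (b) each $c$ depends on at most one copy of $\fsl_2$. Consider a copy of type II. If its pair lies over a wall, no split hyperplane depends on $\la_j$. Otherwise those which do are $u=\la_j$, with $u$ in one orbit $\Omega_j=-\Omega_j$.
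\end{lemma}

\begin{proof}
Consider a generic point of the locus $x=y=0$ of Lemma \ref{local}. There the differential of $u-c=xy$ vanishes, also in the directions of $\la$. So does its Hamiltonian field.

By Lemma \ref{flat}, $\sigma_D$ is an eigenfunction of this field. Up to the sign convention for weights, its eigenvalue is $\langle u,w_D\rangle-\partial_{[D]}c$. If $D$ is not one of the two branches, then $\sigma_D$ does not vanish at the point, and the eigenvalue is $0$. If $D$ is a branch, then $\sigma_D$ is a unit times $x$ or $y$, and the eigenvalue is $\pm1$. The classes $[D]$ span the weights, so $c$ is affine.

An element of $W$ which fixes $D(u,c)$ fixes $c$. An element which exchanges $D(u,c)$ and $D(-u,-c)$ negates $c$, and then $-u\in Gu$. Together with $w_{D_j}=0$ and Proposition \ref{types}, this gives the remaining assertions, after replacing $(u,c)$ by $(-u,-c)$ if necessary.
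\end{proof}

\section{The moment polytope}\label{sec-polytope}

\subsection{The torus action}
Let $\Pi$ be the image of $(\la,\mu)$ on the real points, and let $\Pi(\la)$ be the image of $\mu$ on the orbit of $\la$. Put $T=\Hom(\cM,U(1))$. Conjugation negates charges, so a generic nonempty real fiber of $(\la,\mu)$ is a single $T$-orbit. By Lemma \ref{torus}, $\vol\Pi(\la)$ is proportional to the Liouville volume of the orbit. That is, for generic $\la$,
\begin{equation}\label{volume}
\vol\Pi(\la)=\mathrm{const}\cdot\prod_{\beta>0}\beta^\vee(\la).
\end{equation}

Let $X_+\subset T^*K$ be the set of pairs $(k,\la)$ such that $\la$ is strictly dominant and $\mu(k^{-1}\la k)$ lies on no wall. The functions $\la,\mu,z^m,\sigma_D$ generate its field of rational functions, and they are eigenfunctions for the flows of $\la$ and $\mu$. So these flows define an effective Hamiltonian action of a torus $\hat T$ of half the dimension. Its character lattice is generated by the pairs $(m,0)$ and $(w_D,[D])$. In case (a), and when all copies in case (b) are of type II, we have $\hat T=T\times T_K$.

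\begin{lemma}\label{stabilizer}
The stabilizer in $\hat T$ of a point of $X_+$ is a product of circles, normal to split hyperplanes through its image. Where the stabilizer is trivial, $(\la,\mu)$ is a submersion.
\end{lemma}

\begin{proof}
We use the local normal form of toric actions \cite{De}. The stabilizer is a product of circles. Each circle fixes a submanifold of codimension two, whose image is open in a hyperplane normal to that circle. This hyperplane is not defined by $\la$ alone, since $T_K$ acts freely. It consists of critical values, so it is split by Lemma \ref{local}.
\end{proof}

\subsection{Interlacing}

\begin{proposition}\label{chamber}
The set $\Pi$ is the closure of one chamber of the arrangement formed by the walls of $G$, the walls of $W$ and the split hyperplanes. It has no facet on a wall of $W$.
\end{proposition}

\begin{proof}
We show that the real preimage of each hyperplane has codimension at least two. For the walls of $W$ it is three. No regular orbit lies entirely over one of the other hyperplanes, since otherwise $\vol\Pi(\la)$ would tend to zero near that orbit, against \eqref{volume}. So it suffices to work on a generic orbit.

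Over a real split hyperplane, conjugation exchanges the two branches, and real points lie on both. The same argument applies to a wall carrying a pair. Suppose that a wall carries a single prime divisor, and let $\delta$ be the product of the squares of the linear forms defining its $G$-conjugates. This divisor has multiplicity one in $\delta$. Indeed, otherwise $\delta$ would be a proper power on $X$, as $P$ is torsion free, and the generic fiber would be geometrically reducible. Since $\delta\ge0$ on $\g_\bR$, its real zeros are singular points of the divisor.

Thus the complement of all these preimages is connected, and it maps into one chamber. By Lemma \ref{stabilizer} this map is a proper submersion, so it is onto. A facet on a wall of $W$ would prevent $\vol\Pi(\la)$ from vanishing on that wall.
\end{proof}

\begin{corollary}\label{interlace}
Assume case (a), and that the fibers of $\mu$ are compact. Then for generic $\mu$ the fiber of $\Pi$ over $\mu$ is given by
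\begin{align*}
&u_0\ge\la_1\ge u_1\ge\dots\ge\la_n\ge u_n&&\text{for }U(n),\\
&u_0\ge\la_1\ge u_1\ge\dots\ge\la_n\ge|u_n|&&\text{for }SO(2n+1),\\
&u_0\ge\la_1\ge u_1\ge\dots\ge u_{n-1}\ge|\la_n|&&\text{for }SO(2n).
\end{align*}
Here the $u_i$ are consecutive values of the forms in $\Omega$.
\end{corollary}

\begin{proof}
The sign of each $u-\la_j$ is constant on $\Pi$. For $SO(2n)$ the coordinate $\la_n$ passes through zero, so $|u|\ge|\la_n|$ for all $u\in\Omega$.

Consider the gap between two consecutive eigenvalues, corresponding to a simple root $\beta$. If it contained no $u$, then $\Pi$ would have a facet on $\beta^\vee=0$. If it contained two independent forms, then $\vol\Pi(\la)$ would be $O(\beta^\vee(\la)^2)$ near a generic point of that wall, against \eqref{volume}. Two opposite forms cannot lie in a gap which closes at a generic value. So each gap contains exactly one form, except that the middle gap for $SO(2n+1)$ contains exactly one pair $\pm u_n$.

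Compactness gives a form above $\la_1$ and, for $U(n)$, a form below $\la_n$.
\end{proof}

\section{Construction of the subalgebra}\label{sec-subalgebra}

We prove Theorem \ref{key}. By Lemma \ref{subalgebra} it suffices to derive a contradiction from the assumption that $\fe$ is central. Under this assumption $C$ is positive definite on the real points of $\g_K$. For $U(n)$ we use here that $w\ne0$, so that $\mu$ does not vanish on nonzero scalars. Hence the fibers of $\mu$ are compact.

Fix a generic value $\mu^\circ$. Its fiber $\Sigma_0$ is a compact manifold. It is connected by Proposition \ref{chamber}. The level set of $\mu$ in $T^*K$ is $\Sigma=K\times\Sigma_0$.

\subsection{Case (a), except $\so_7$}
The torus $T$ acts on the part of $T^*K$ where $\mu$ avoids the walls, and it commutes with $K$. The action is locally free near $\Sigma$, since $\mu^\circ$ is a regular value.

\begin{lemma}
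The action of $T$ on $\Sigma$ is free.
\end{lemma}

\begin{proof}
Suppose that $t\neq1$ fixes a point of $\Sigma$. The fixed set of $t$ is a symplectic submanifold, stable under $K\times T$. Near this point both $K$ and $T$ act on it locally freely, so their moment maps are submersions. Hence $t$ fixes a point of $X_+$ at which $\mu$ is generic.

The split hyperplanes through the image of that point have the form $u=\la_j$, with distinct indices $j$. The product of the corresponding circles projects injectively to $T_K$. By Lemma \ref{stabilizer} the stabilizer meets $T$ trivially, a contradiction.
\end{proof}

Thus $\cP=\Sigma/T$ is a compact connected Hamiltonian $K$-manifold. Since $\dim K=2\dim\ft+\rk K$, its dimension is $\dim K+\rk K$. Its principal isotropy group is trivial, because $T\times T_K$ acts freely over the interior of $\Pi$. Its momentum polytope is given by Corollary \ref{interlace}.

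Let $K^+$ be $U(n+1)$ or $SO(N+1)$, with maximal torus $T^+$. The regular coadjoint orbit of $K^+$ with parameters $u_i$ has the same dimension, isotropy and polytope as a $K$-manifold \cite{GS}. By Theorem \ref{delzant},
$$\cP\simeq K^+/T^+.$$
The orbit map $K\to\Sigma=K\times\Sigma_0$ is injective on homotopy groups. The torus bundles $\Sigma\to\cP$ and $K^+\to K^+/T^+$ induce isomorphisms on $\pi_i$ for $i\ge3$. Therefore $\pi_i(K)\to\pi_i(K^+)$ is injective for all $i\ge3$. This contradicts Theorem \ref{homotopy}, unless $K=SO(7)$.

\subsection{Case (b)}
Here $\dim\ft$ is the number of copies of $\fsl_2$. If all copies are of type I, then $\ft=\ft^G$. So $\mu$ is linear, and $\fe$ is not central.

Consider a copy of type II. By Proposition \ref{chamber} and compactness, its coordinate is confined to an interval $0<u\le\la_j\le u_0$ with $u,u_0\in\Omega_j$. These two forms are distinct and $G$-conjugate, hence independent, and they lie in $\Omega_j=-\Omega_j$. It follows that $\dim\ft=2$ and $\ft^G=0$. So there are two copies, both of type II. Denote the forms of the second copy by $u',u_0'$.

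Now $\Sigma_0$ is a four-manifold with a $T$-action, whose orbit space is a rectangle. The isotropy circles of the two pairs of opposite edges are $u,u_0$ and $u',u_0'$. At each corner the stabilizer in $T\times T_K$ meets $T_K$ trivially. So the two circles at that corner form a basis of $\cM^\vee$. We may therefore write
$$u_0=\pm u+bu',\qquad u_0'=au\pm u',$$
with $a,b\neq0$ and $\det(u_0,u_0')=\pm1$. Hence $ab=\pm2$.

The spheres over the edges with circles $u$ and $u'$ have self-intersection numbers $\pm a$ and $\pm b$ (see \cite{OR}). One of these numbers is odd, so $w_2(\Sigma_0)\neq0$. But $\Sigma_0$ is a regular level set in a Euclidean space, so its tangent bundle is stably trivial. This is a contradiction.

\subsection{The case $\g=\so_7$}
Here $\fe=0$. By Corollary \ref{interlace}, $\Omega$ consists of $3+k$ pairs $\pm u$. On $\Pi$, three of the values $|u|$ are at most $\la_1$, and the other $k\ge1$ are at least $\la_1$.

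\begin{step}
There are a Cartan subspace $\h_0\subset\g_\bR$ and an injective linear map $\vi:\h_0\to\ft_\bR$ such that $\mu(\xi)\in G\vi(\xi)$ for all $\xi\in\h_0$.
\end{step}

Let $\nu$ be a generic dominant linear form on $\ft_\bR$. The function $\langle\nu,\mu(\xi)\rangle$ is the largest root of the homogeneous polynomial $\prod_{g\in G}(s-\langle g\nu,\mu(\xi)\rangle)$, all of whose roots are real. By G\aa rding's theorem \cite{Ga} it is a convex function of $\xi$.

For $\la$ in an open set, $\nu$ attains its maximum on $\Pi(\la)$ at a single vertex $\vi(\la)$, which is linear in $\la$. Let $\xi_0$ be a point over such a vertex, $\h_0$ its centralizer, and $\kappa$ a subgradient of $\langle\nu,\mu\rangle$ at $\xi_0$. Near $\xi_0$ we have
$$\langle\kappa,\xi\rangle\le\langle\nu,\mu(\xi)\rangle\le\langle\nu,\vi(\la(\xi))\rangle,$$
with equality at $\xi_0$. The right side is smooth, and it is linear on $\h_0$ near $\xi_0$. So the outer terms agree there, and $\mu=\vi$ on an open subset of $\h_0$. Invariant polynomials in $\mu$ and in $\vi$ then agree on all of $\h_0$. The map $\vi$ is injective because $\fe=0$.

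\begin{step}
$k=1$.
\end{step}

The vertex $\vi(\la)$ is cut out by hyperplanes of the arrangement. Since $\vi$ is injective, each $\la_j$ occurs in one of their equations. So up to sign the forms $u\circ\vi$ on $\h_0$ are $\la_1,\la_2,\la_3$ and $k$ further forms $\theta_1,\dots,\theta_k$.

If $k\ge2$, choose $0\ne\xi\in\h_0$ with $\theta_1=\theta_2=0$. At a generic point near $\xi$, the values $|\theta_1|,|\theta_2|$ and two of the $|\la_j|$ are strictly less than $\max_j|\la_j|$. But at most three of the values $|u|$ can be.

\begin{step}
There is a nonzero polynomial map $\Phi:\g\to(\bC^7)^*$, homogeneous of degree at most one, such that the functions $\Phi(\xi)k^{-1}$ on $T^*K$ commute with $C$.
\end{step}

Regular elements of $\so_7$ are regular in $\gl_7$. So the kernels $\ell_\pm$ of $\xi\mp\la_1$ are line bundles on $Y$. The adjugate matrix of $\la_1-\xi$ is a nowhere vanishing section of $\ell_+\otimes\ell_-$ of degree $6$.

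Let $\sigma$ be a section of $\ell_+^*$ whose divisor is the closure of $D_1$ or $\bar D_1$, whichever has that class. Let $a$ be its degree. The reflection in $\ve_1$ takes $\sigma$ to a section of $\ell_-^*$ vanishing on the other member of the pair. Evaluating the two sections on the adjugate gives a function of degree $2a+6$. It divides $\prod_{u\in\Omega}(\la_1-u)$, which has degree $8$. Hence $a\le1$.

A reflection fixing $\ve_1$ multiplies $\sigma$ by a sign. The sign is $+1$, since $\sigma$ does not vanish on the wall of that reflection. Apply Theorem \ref{broer} and average over the stabilizer of $\ve_1$. Since $\la_1$ acts on $\ell_+$ as $\xi$, we get $\sigma=\Phi(\xi)|_{\ell_+}$ with $\Phi$ of degree $a$.

The bracket of $C$ with $\Phi(\xi)k^{-1}$ has the form $\Psi(\xi)k^{-1}$, with $\Psi$ of degree at most $2$. By Lemma \ref{flat}, $\Psi(\xi)$ vanishes on $\ell_+$, and hence on all eigenvectors of $\xi$ with nonzero eigenvalue. So $\Psi$ is a multiple of the vector of principal sub-Pfaffians of $\xi$. The entries of that vector are coprime of degree $3$, so $\Psi=0$.

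\begin{step}
Conclusion.
\end{step}

The form $C$ is the Hamiltonian of a left invariant Riemannian metric on $SO(7)$. The functions of Step 3 are integrals of its geodesic flow. Under left translations they span a copy of $\bC^7$. If $a=0$, they are functions on the group, hence constants. If $a=1$, they are complexified Killing fields, which by Theorem \ref{killing} contain only the adjoint and the trivial representations. Both cases are impossible. This completes the proof of Theorem \ref{key}. \qed

\section{Classification}

\subsection{Integrable systems}

\begin{theorem}\label{classical}
Let $A$ be a real Gelfand-Tsetlin system on a simple Lie algebra $\g$. There are a chain $\g=\g_0\supset\dots\supset\g_s$ as in Theorem \ref{main} and $G$-stable subspaces $\ft=\ft_0\supset\dots\supset\ft_s=0$ such that $\ft_i$ is spanned by the charges of $\g_i$ and $\bC[\ft_{i-1}]^G\subset S(\g_i)$. The algebra $A$ is generated by the Poisson centers $Z_0(\g_i)$.
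\end{theorem}

\begin{proof}
Apply Theorem \ref{key} and Lemma \ref{inherit} repeatedly. By Theorem \ref{kraemer} each step is multiplicity free, and each derived algebra is simple, $\so_4$ or zero. The algebra $\so_7$ is reached only along $\so_N\supset\so_{N-1}\supset\cdots$, where no center appears. So the hypotheses of Theorem \ref{key} persist until $\g_s$ is abelian.

The algebra $A$ is the tensor product of $Z_0$ and the algebras $\bC[\ft_{i-1}/\ft_i]^G$. The $i$-th of these lies in $S(\g_i)$ and commutes with $\g_i$. So $A$ is contained in the algebra generated by the $Z_0(\g_i)$.

It remains to prove the opposite inclusion. The centers $Z_0(\g_i)$ commute with $A$, so they lie in $S\cap\Frac A$. The proof of Lemma \ref{dominated} shows that elements of $S\cap\Frac A$ are polynomial on $\ft$. For the dependence on $Z_0$, note that each level of the chain is one of the classical pairs, for which the $Z_0(\g_i)$ generate a polynomial algebra $A^+$. Its generators are those of $Z_0$ together with invariants of eigenvalues $\mu^+$ whose flows are the torus actions of \cite{GS}, and $\Frac A^+=\Frac A$. Both $\mu$ and $\mu^+$ are action variables for the same tori, so they differ by a linear substitution and a shift depending on $\la$. Thus $\ft^+=\ft$, and the two Galois groups have the same linear parts. Hence $A$ and $A^+$ have the same Hilbert series, and $A=A^+$.
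\end{proof}

Only the inclusion of $A$ in the algebra generated by the $Z_0(\g_i)$ is used below.

\subsection{Proof of Theorem \ref{main}}
Apply Proposition \ref{limit} and Theorem \ref{classical} to $\Ga$. We have to show that $\Ga$ has no lower order corrections. Put
$$\Ga_i=Z\otimes\bC[\ft/\ft_i]^G\subset\Ga,\qquad A_i=\gr\Ga_i.$$

\begin{lemma}\label{rigid}
The algebra $\Ga_i$ commutes with $\g_i$.
\end{lemma}

\begin{proof}
Let $f\in\Ga_i$ be a $G$-invariant quadratic form which is positive definite on $(\ft/\ft_i)_\bR$. Let $y\in\g_i$. The symbol of $f$ commutes with $y$, so $y'=[f,y]\in\g+\bC$.

Suppose that the support of $y$ in $L*\cM$ is not contained in $\ft_i$. Then its convex hull has a vertex $m\notin\ft_i$. Let $a$ be the term of $y$ at $m$. The term of $y'$ at $m$ is $ba$, where $b=f-f(\cdot+m)$. We compute
$$[ba,a^k]=\big(b-b(\cdot+km)\big)a^{k+1}=2kf(m)\,a^{k+1}\neq0.$$
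So $(\ad y')^ky$ has $(k+1)m$ in its support for every $k$. This is impossible, since all these elements lie in the finite dimensional space $\g+\bC$. Hence the support of $y$ lies in $\ft_i$, and $y$ commutes with $\Ga_i$.
\end{proof}

Let $i\ge1$, and let $\mathscr D$ be the centralizer of $\g_i$ and $\Ga_{i-1}$ in $\Frac U$. By Lemma \ref{rigid} it contains $\Frac\Ga_i$ and the center of $U(\g_i)$.

The symbol of a nonzero element of $\mathscr D$ commutes with $A_{i-1}$ and with $S(\g_i)\supset\bC[\ft_{i-1}]^G$. So it commutes with $A$, and by Lemma \ref{torus} it lies in $\Frac A$. Since it commutes with $\g_i$, it lies in $\Frac A_i$. Thus it is the symbol of an element of $\Frac\Ga_i$.

Subtracting repeatedly, we see that every $z\in\mathscr D$ differs from elements of $\Frac\Ga_i$ by elements of arbitrarily negative degree. Hence $z$ commutes with $\Ga$. If $z\in U$, this gives $z\in U\cap L=\Ga$.

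So $\Ga$ contains the algebra $\Ga'$ generated by the centers of all $U(\g_i)$. By Theorem \ref{classical} we have $\gr\Ga\subset\gr\Ga'$. Therefore $\Ga=\Ga'$. \qed

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Theorem \ref{kraemer} each step with simple derived algebra is one of the two classical ones. It is unique up to conjugacy, except for the three copies of $\so_7$ in $\so_8$ and the two series meeting in $\so_6\simeq\fsl_4$. In $\so_4\simeq\fsl_2\oplus\fsl_2$ one passes to the diagonal, or replaces one or both summands by Cartan subalgebras. There are finitely many choices at each step.
\end{proof}

\end{document}
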